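\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\nor}[1]{\left\lVert #1 \right\rVert}
\newcommand{\dens}[1]{\mathrm{d}(#1)}
\newcommand{\ldens}[1]{\underline{\mathrm{d}}(#1)}
\newcommand{\udens}[1]{\overline{\mathrm{d}}(#1)}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}

\title[Sets and sumsets of prescribed density or measure]{A short construction of sets and sumsets of prescribed density or measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bienvenu and Hennecart proved that whenever $\alpha,\beta\in[0,1]$ satisfy $\beta\geq\min(1,2\alpha)$, some set $A$ of positive integers has density $\alpha$ while $A+A$ has density $\beta$, and that the same is true for measures in the circle $\R/\Z$. We give a short deterministic proof. In the integers, $A$ is the union of a Bohr set and of an explicit set of density zero defined through binary digits, and the only result we quote is the equidistribution of $n\sqrt2$ modulo $1$. The same construction yields in a few lines their theorem on iterated sumsets, which was obtained by means of pseudo $k$th powers.
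\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\N$ be the set of positive integers. The counting function of a set $A$ of integers is $A(t)=\abs{A\cap[1,t]}$. The lower and upper limits of $A(t)/t$ as $t\to\infty$ are written $\ldens{A}$ and $\udens{A}$. When they agree, their common value $\dens{A}$ is the \emph{asymptotic density} of $A$. We write $kA$ for the set of sums of $k$ elements of $A$, with $0A=\{0\}$, and $c\cdot A$ for the dilate $\{ca : a\in A\}$. The circle $\T=\R/\Z$ carries its Haar probability measure $\mu$.

By a theorem of Raikov \cite{Ra39}, every closed set $A\subset\T$ satisfies $\mu(2A)\geq\min(1,2\mu(A))$. By a theorem of Kneser \cite{Kn}, the corresponding inequality for densities can fail only if $2A$ is eventually periodic. Bienvenu and Hennecart \cite[Theorem 1.1]{BH} showed that every pair of values obeying this inequality does occur. The purpose of this note is to give a simpler proof of their result.

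\begin{theorem}\label{main}
Let $\alpha,\beta\in[0,1]$ with $\beta\geq\min(1,2\alpha)$.
\begin{enumerate}[label=\rm\alph*)]
\item Some set $A\subset\N$ satisfies $\dens{A}=\alpha$ and $\dens{2A}=\beta$.
\item Some compact set $A\subset\T$ satisfies $\mu(A)=\alpha$ and $\mu(2A)=\beta$. If $\alpha>0$, so does some finite union of open intervals.
\end{enumerate}
\end{theorem}

Volkmann \cite{Vo} had treated sums of two different sets, and Faisant, Grekos, Pandey and Somu \cite{Fa} the case $\beta=2\alpha$ of a). Both papers rely on uniform distribution modulo $1$. Hegyv\'ari, Hennecart and Pach \cite[Proposition 2.1]{HHP} settled the case $\beta=1$ by adjoining an additive basis of density zero to a set of density $\alpha$; see also Leonetti and Tringali \cite[Theorem 3.3]{LT}. The proof of a) in \cite{BH} takes a random subset of a Bohr set, analyses it with the Erd\H{o}s--Tur\'an inequality and the Borel--Cantelli lemma, and then distinguishes three cases according to the arithmetic nature of $\beta$. For $\alpha>0$, that paper also deduces a) from b). Item b) is proved there by computing the sumsets of a family of unions of intervals when $\alpha>0$, and with the Cantor set when $\alpha=0$.

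We combine the Bohr sets of \cite{Vo,Fa,BH} with the idea of \cite{HHP}. Suppose that a set $T$ contains a negligible set $S$ such that $2S$ is as large as $2T$. Then all sets between $S$ and $T$ have sumsets of the same size, so the size of $A$ can be adjusted without affecting that of $2A$. In the circle, $T$ is an interval and $S$ a Cantor set. In the integers, $T$ is a Bohr set, and the new point is an explicit choice of $S$. We widen each element of the thin basis of Raikov \cite{Ra37} and St\"ohr \cite{St} into a short block of consecutive integers, and keep what falls in $T$.

To define the Bohr sets, fix an irrational number $\theta$, say $\theta=\sqrt2$. For a closed bounded interval $I\subset\R$ of length $\abs{I}$, put
$$
B(I)=\{n\in\N : n\theta\in I+\Z\}.
$$
Clearly $B(I)+B(J)\subset B(I+J)$. The only result quoted in our proof of Theorem~\ref{main} is the classical equidistribution theorem \cite{We}.

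\begin{theorem}[Weyl]\label{Weyl}
For every such interval $I$, we have $\dens{B(I)}=\min(1,\abs{I})$.
\end{theorem}

The pairs not covered by Theorem \ref{main} a) are described in \cite[Theorem 1.4]{BH}, as follows. We include the deduction from Theorem \ref{main} and Kneser's theorems for completeness, and claim no novelty for it.

\begin{theorem}\label{rational}
Let $\alpha,\beta\in(0,1)$ with $\beta<2\alpha$. A set $A\subset\N$ with $\dens{A}=\alpha$ and $\dens{2A}=\beta$ exists if and only if $\beta$ is a reduced fraction $p/q$ with $p$ odd and $\alpha\leq(p+1)/(2q)$.
\end{theorem}

Our construction applies equally to iterated sumsets. As in \cite{BH}, let $\D_k$ consist of the tuples $(\dens{A},\ldots,\dens{kA})$ with $A\subset\N$, and $\E_k$ of the tuples $(\mu(A),\ldots,\mu(kA))$ with $A\subset\T$, all entries being required to exist. We obtain a new proof of \cite[Theorem 1.9]{BH}.

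\begin{theorem}\label{iterated}
Let $k\geq1$ and $\alpha,\beta\in[0,1]$.
\begin{enumerate}[label=\rm\alph*)]
\item If $\beta\geq\frac{k+1}{k}\alpha$, or if $\beta\geq\alpha$ and $1/\beta\in\N$, then $(0,\ldots,0,\alpha,\beta)\in\D_{k+1}$.
\item We have $(0,\ldots,0,\beta)\in\E_{k+1}$.
\item If $(k+1)\alpha\leq1$, then $(\alpha,2\alpha,\ldots,(k+1)\alpha)$ belongs to $\D_{k+1}$, and is realised in $\E_{k+1}$ by an open interval.
\end{enumerate}
\end{theorem}

The substantial item is a), and here the saving is largest. Its original proof uses random pseudo $k$th powers, an asymptotic formula for weighted representations under diophantine constraints, Janson's inequality, a Poisson approximation and a variance estimate. None of these is needed below. The results of \cite{BH} specific to threefold sumsets in the circle are not considered here.

Section \ref{S2} contains the construction and the proofs of Theorems \ref{main} a) and \ref{rational}. Section \ref{S3} deals with the circle, and Section \ref{S4} with iterated sumsets of integers.

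\section{\bf Twofold sumsets in the integers}\label{S2}

\subsection{A thin subset of a Bohr set}
Theorem \ref{main} requires only the case $h=2$ of the next statement, but the proof is the same for every $h$. We write $\nor{y}$ for the distance from $y\in\R$ to the nearest integer.

\begin{prop}\label{thin}
For every integer $h\geq1$ and real $\ell\geq0$, there is a set $S=S_{h,\ell}\subset B([0,\ell])$ such that
$$
S(t)=O(t^{1/h}\log t)\quad\text{as } t\to\infty,\qquad\text{and}\qquad\dens{hS}=\min(1,h\ell).
$$
\end{prop}

\begin{proof}
Let $R$ be the Raikov--St\"ohr basis. It consists of $0$ and of the positive integers whose nonzero binary digits all occupy positions in a single residue class modulo $h$. Sorting the binary digits of an integer $n\geq0$ by the class of their position shows that $n\in hR$. At most $h2^s$ elements of $R$ are smaller than $2^{hs}$, so $R(t)=O(t^{1/h})$. Define
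$$
H=\{r+u : r\in R\setminus\{0\},\ u\in\Z,\ \abs{u}\leq\log r\},\qquad S=H\cap B([0,\ell]).
$$
Since $\log r\leq r/2$, we have
$$
S(t)\leq H(t)\leq R(2t)\,(2\log(2t)+1)=O(t^{1/h}\log t).
$$
Moreover $hS\subset B([0,h\ell])$, so $\udens{hS}\leq\min(1,h\ell)$ by Theorem \ref{Weyl}.

For the lower bound we may assume $\ell>0$. Fix $0<\delta<\ell/2$. The multiples of $\theta$ are dense modulo $1$, so there is an $L$ such that every real number lies within $\delta/h$, modulo $1$, of one of $\theta,2\theta,\ldots,L\theta$. The set
$$
E=\{0,1,\ldots,\lfloor e^{hL}\rfloor\}+(h-1)R
$$
has density zero, because $E(t)=O(t^{(h-1)/h})$. We claim that
\begin{equation}\label{claim}
B([h\delta,h(\ell-\delta)])\setminus E\subset hS.
\end{equation}

Let $n$ belong to the left-hand side, and write
$$
n=r_1+\cdots+r_h\quad(r_i\in R),\qquad n\theta\equiv hx\pmod 1\quad(\delta\leq x\leq\ell-\delta).
$$
As $n\notin E$, every $r_i$ exceeds $e^{hL}$. For each $i<h$, choose $u_i\in\{1,\ldots,L\}$ with $\nor{(r_i+u_i)\theta-x}\leq\delta/h$, and then let $u_h=-\sum_{i<h}u_i$. The integers $a_i=r_i+u_i$ add up to $n$. They lie in $H$, since $\abs{u_i}\leq hL<\log r_i$. Finally, $\sum_{i\leq h}(a_i\theta-x)=n\theta-hx$ is an integer, so
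$$
\nor{a_h\theta-x}\leq\sum_{i<h}\nor{a_i\theta-x}\leq\delta.
$$
Thus every $a_i\theta$ is within $\delta$ of $x$ modulo $1$, whence $a_i\in B([0,\ell])$. This proves \eqref{claim}.

By Theorem \ref{Weyl}, it follows that $\ldens{hS}\geq\min(1,h(\ell-2\delta))$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} a)}
Put $\ell=\max(\alpha,\beta/2)$. The hypothesis on $\alpha$ and $\beta$ gives
\begin{equation}\label{ell}
\alpha\leq\ell\leq1\qquad\text{and}\qquad\min(1,2\ell)=\beta.
\end{equation}
Take $S=S_{2,\ell}$ and
$$
A=B([0,\alpha])\cup S.
$$
Since $\dens{S}=0$, we have $\dens{A}=\alpha$. Since $S\subset A\subset B([0,\ell])$, we have
$$
2S\subset 2A\subset B([0,2\ell]).
$$
Both outer sets have density $\beta$, hence so does $2A$.\qed

\subsection{Proof of Theorem \ref{rational}}
We follow \cite{BH}, and use two theorems of Kneser.
\begin{itemize}
\item If $A\subset\N$ and $\ldens{2A}<2\ldens{A}$, then for some $g\in\N$ the set $2A$ contains all large elements of $2A+g\Z$ (\cite{Kn}; see \cite[Chapter I]{HR}).
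\item If $U\subset\Z/g\Z$ and $2U$ is invariant under no nonzero translation, then $\abs{2U}\geq2\abs{U}-1$ (see \cite[Theorem 5.5]{TV}).
\end{itemize}

Suppose that $\dens{A}=\alpha$ and $\dens{2A}=\beta<2\alpha$. Take the least $g$ as in the first statement, and let $U$ be the image of $A$ in $\Z/g\Z$. Then $\abs{2U}=g\beta<2g\alpha\leq2\abs{U}$. By the minimality of $g$ the second statement applies, so $g\beta=2\abs{U}-1$. Hence $\beta$ is a reduced fraction $p/q$ with $p$ odd and $q\mid g$, and
$$
\alpha\leq\frac{\abs{U}}{g}=\frac\beta2+\frac1{2g}\leq\frac{p+1}{2q}.
$$

Conversely, let $p=2r-1<q$ and $\alpha\leq r/q$. Theorem \ref{main} a) provides a set $A_0$ with $\dens{A_0}=q\alpha/r$ and $\dens{2A_0}=1$. Then $A=q\cdot A_0+\{0,\ldots,r-1\}$ has density $\alpha$, and $2A=q\cdot(2A_0)+\{0,\ldots,p-1\}$ has density $p/q$.\qed

\section{\bf Sumsets in the circle}\label{S3}

\subsection{Cantor sets}
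We construct our sets inside $[0,1]$ and project them to $\T$. The projection commutes with addition, preserves the measure of Borel subsets of $[0,1]$, and maps null sets to null sets. For $h\geq2$, consider the classical compact set
$$
C_h=\Big\{\sum_{i\geq1}e_i(h+1)^{-i} : e_i\in\{0,1\}\Big\}\subset[0,1/h].
$$
For $j\leq h$, the set $jC_h$ consists of the same series with digits $e_i\in\{0,\ldots,j\}$. Therefore $hC_h=[0,1]$. If $j<h$, then $jC_h$ is null, being covered for every $n$ by $(j+1)^n$ intervals of length $(h+1)^{-n}$.

In particular, the set $\beta\cdot C_{k+1}$ proves Theorem \ref{iterated} b), as in \cite{BH}.

\subsection{Proof of Theorem \ref{main} b)}
Let $\ell$ be as in \eqref{ell}, so that $[0,2\ell]$ projects to a set of measure $\beta$. The set $C=(2\ell)\cdot C_2$ is a compact null subset of $[0,\ell]$, and $2C=[0,2\ell]$. Hence
$$
A=[0,\alpha]\cup C
$$
has measure $\alpha$ and sumset $[0,2\ell]$, which gives the first assertion.

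Now let $\alpha>0$. As $C$ is compact and null, it can be covered by finitely many open intervals whose union $V$ has measure at most $\alpha$. For $0\leq s\leq\ell$, the set
$$
A_s=(0,s)\cup\big(V\cap(0,\ell)\big)
$$
is a finite union of open intervals. Its measure is continuous in $s$, is at most $\alpha$ for $s=0$, and equals $\ell\geq\alpha$ for $s=\ell$. So it equals $\alpha$ for some $s$. From $C\setminus\{0,\ell\}\subset A_s\subset[0,\ell]$ we see that the open set $2A_s$ lies in $[0,2\ell]$ and contains all of that interval outside the null set $C\cup(\ell+C)$. Its projection therefore has measure $\beta$.\qed

\section{\bf Iterated sumsets in the integers}\label{S4}

We prove the two remaining items of Theorem \ref{iterated}.

\subsection{Proof of Theorem \ref{iterated} a)}
Assume first that $\beta\geq\min(1,\frac{k+1}{k}\alpha)$. Put $\ell=\max(\frac\alpha k,\frac\beta{k+1})$, so that $\min(1,(k+1)\ell)=\beta$. With the sets of Proposition~\ref{thin}, let
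$$
P=S_{k,\alpha/k},\qquad Q=S_{k+1,\ell},\qquad A=P\cup Q.
$$
Then $A(t)=O(t^{1/k}\log t)$, and so $(jA)(t)\leq A(t)^j=o(t)$ for $1\leq j<k$.

Next, we have
$$
kP\subset kA\subset kP\cup\big(Q+(k-1)A\big).
$$
The number of elements of $Q+(k-1)A$ up to $t$ is at most
$$
Q(t)A(t)^{k-1}=O\big(t^{\frac1{k+1}+\frac{k-1}{k}}(\log t)^k\big)=o(t).
$$
Hence $\dens{kA}=\dens{kP}=\alpha$.

Lastly, $Q\subset A\subset B([0,\ell])$ gives
$$
(k+1)Q\subset(k+1)A\subset B([0,(k+1)\ell]),
$$
and both outer sets have density $\beta$. Thus $\dens{(k+1)A}=\beta$.

There remains the case $\alpha\leq\beta=1/q$ with $q\in\N$. Apply the above to the pair $(q\alpha,1)$, and dilate the resulting set by $q$.\qed

\subsection{Proof of Theorem \ref{iterated} c)}
In the circle, take the interval $(0,\alpha)$. In the integers, take $A=B([0,\alpha])$. For $1\leq h\leq k+1$ we have $hS_{h,\alpha}\subset hA\subset B([0,h\alpha])$, and therefore $\dens{hA}=h\alpha$.\qed

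\end{document}
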